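\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}{Condition}
\renewcommand{\theassumption}{(A\arabic{assumption})}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\data}{\mathbb{D}_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Equivalence of Convergence Rates of Posterior Distributions and Posterior Means for Arbitrary Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
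\maketitle

\begin{abstract}
We ask when a convergence rate of the posterior mean is also a posterior contraction rate. In nonparametric regression this is known for Gaussian priors, whose posterior is explicit. We show that it does not depend on the form of the prior. For every prior on a H\"older ball, every derivative order below the smoothness and every $L_p$ norm, $1\le p\le\infty$, the posterior mean converges at a given rate if and only if the posterior contracts at that rate, provided the rate is not faster than the minimax rate. Below the minimax rate the statement is false. The minimax rate is also the exact threshold for every symmetric convex class under prediction loss. Priors with unbounded support are covered under a condition on the roughness of posterior draws, which is necessary for contraction in the supremum norm. The error variance may be unknown.

The proofs rest on an identity that holds for every prior and every fixed true function. At the design points, the error of a posterior draw is a conditional expectation of the error of the posterior mean plus the noise. It follows that, in any norm, the tail probabilities of the two errors bound each other up to the size of the noise. No tests, prior mass bounds or conjugacy are used. A leave-one-out version of the identity gives the comparison, in terms of risk, for density estimation.
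\end{abstract}

\section{Introduction}

A Bayesian procedure has two rates. Let $\Pi_n(\cdot\mid\data)$ be the posterior distribution of a function $f$, let $\hat f_n$ be its mean, and let the data $\data$ be generated from $f_0$. A sequence $\epsilon_n>0$ is a \emph{contraction rate} if, for every $M_n\to\infty$,
\begin{equation}\label{eq:contraction}
\Pi_n(\|f-f_0\|>M_n\epsilon_n\mid\data)\to0
\end{equation}
in probability. It is a \emph{convergence rate} of the posterior mean if
\begin{equation}\label{eq:convergence}
\|\hat f_n-f_0\|=O_P(\epsilon_n).
\end{equation}
Neither statement obviously implies the other. A widely spread posterior can have its mean in the right place, and a small amount of distant posterior mass can move the mean a long way. The standard passage from \eqref{eq:contraction} to \eqref{eq:convergence} therefore needs a bounded loss and a quantitative bound on the left side of \eqref{eq:contraction}; see \citet{ggv} and Theorem~8.8 of \citet{gv}.

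\citet{ll20} raised the question of whether \eqref{eq:convergence} implies \eqref{eq:contraction} in the regression model
\begin{equation}\label{eq:model}
Y_i=f(X_i)+\varepsilon_i,\qquad \varepsilon_i\sim N(0,\sigma^2),\qquad i=1,\dots,n.
\end{equation}
They answered it for Gaussian process priors, for $f$ and its derivatives in $L_2$ and $L_\infty$, under conditions on the eigenfunctions of the kernel; see also \citet{ll22}. \citet{grs} transferred $L_2$ lower bounds from the mean to the posterior, again for Gaussian priors. These arguments use the fact that the centered posterior is a Gaussian measure whose law does not depend on the responses. Without conjugacy, contraction in strong norms has been obtained through tests \citep{gn}, through the structure of particular priors \citep{castillo,hrs}, or through Wasserstein estimates for Gaussian series priors \citep{dfg}. To our knowledge, no earlier result derives it from the accuracy of the posterior mean for a general prior.

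In this paper we answer the question for arbitrary priors. There are three main contributions.

The first is a finite-sample comparison. Let $U$ and $\hat U$ be the errors, at the design points, of a posterior draw and of the posterior mean. For every prior and every fixed $f_0$,
\begin{equation}\label{eq:identity}
\EE[\hat U+\varepsilon\mid U]=U.
\end{equation}
Hence, for every seminorm $\Psi$ on $\bbR^n$,
\[
\EE\Psi(\hat U)\le\EE\Psi(U)\le\EE\Psi(\hat U)+\EE\Psi(\varepsilon).
\]
We also show that the tail probabilities of $\Psi(U)$ and $\Psi(\hat U)$ bound each other. This gives the equivalence of \eqref{eq:contraction} and \eqref{eq:convergence} exactly as they are stated, with no uniform integrability assumption.

The second is the exact range of the equivalence. It holds for all priors on a H\"older ball if and only if $\epsilon_n$ is at least of the order of the minimax rate, for derivatives and all $L_p$ norms, with no logarithmic loss. The same is true on every symmetric convex class under prediction loss. So, for a prior on such a class, the posterior attains the minimax rate if and only if its mean does.

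The third is that the phenomenon is not confined to a Gaussian shift. It persists under a joint prior on $f$ and $\sigma$. In density estimation, the risk of a posterior draw is bounded by the risk of the predictive density plus that of the empirical measure.

The tools behind \eqref{eq:identity} are classical: differentiation of the posterior in the data, as in Tweedie's formula \citep{efron}, and Gaussian integration by parts \citep{stein}. The same calculation gives quadratic risk identities for exponential weights \citep{lb,dt} and is standard for Gibbs measures of spin glasses \citep{panchenko}. The new step is to apply it to subgradients of a norm evaluated at the posterior draw, and to use their monotonicity to localize.

\subsection{Notation}
We write $|\cdot|$ and $\ip{\cdot}{\cdot}$ for the Euclidean norm and inner product, $g(X)=(g(X_1),\dots,g(X_n))^T$, and $\|g\|_n=|g(X)|/\sqrt n$. The norms $\|\cdot\|_p$ refer to Lebesgue measure. The vector of partial derivatives of order $k$ is $\nabla^kg$, with $\nabla^0g=g$, and $\|\nabla^kg\|_p$ is the $L_p$ norm of its length. We put $\lambda_{n,p}=1$ for $p<\infty$ and $\lambda_{n,\infty}=\log n$. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $n$ or on the prior unless we say so.

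\subsection{Organization}
Section~\ref{sec:main} states the general equivalence theorem and applies it to classes of functions. Section~\ref{sec:deriv} treats derivatives, and Section~\ref{sec:var} an unknown error variance. Section~\ref{sec:nonasym} contains the underlying non-asymptotic inequalities, and Section~\ref{sec:density} their analog for density estimation. The proofs are in Section~\ref{sec:proofs}.

\section{Equivalence of contraction and convergence rates}\label{sec:main}

\subsection{Preliminary: Prior and posterior}
In model \eqref{eq:model} the errors are independent of each other and of the design $X$, which may be deterministic or random. Let $\bbF$ be a separable Banach space of functions in which point evaluations are continuous, and let $f_0\in\bbF$. The loss $\|\cdot\|$ is any continuous seminorm on $\bbF$.

A \emph{prior} is any Borel probability measure $\Pi$ on $\bbF$ with $\int\|f\|_\bbF\,\Pi(df)<\infty$. This moment is assumed only so that the posterior mean exists, and its size plays no role. The posterior and its mean are
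\[
\Pi_n(df\mid\data)\propto e^{-|Y-f(X)|^2/(2\sigma^2)}\,\Pi(df),\qquad \hat f_n=\int f\,\Pi_n(df\mid\data).
\]
The prior, the loss and $f_0$ may all depend on $n$. Quantities that depend on a random design are assumed to be measurable in it.

From now on $f$ denotes a draw from the posterior, and $\PP$, $\EE$, $O_P$ refer to the joint law of the data, generated from $f_0$, and this draw. Then \eqref{eq:contraction} is the same as $\|f-f_0\|=O_P(\epsilon_n)$.

\subsection{Main results on the equivalence}
We bound the loss by a part that the data can resolve and a remainder.

\begin{assumption}
There are a seminorm $\nu$ on $\bbR^n$ and a lower semicontinuous seminorm $\rho:\bbF\to[0,\infty]$, both possibly depending on $n$ and $X$, such that $w_n:=\EE[\nu(\varepsilon)\mid X]=O_P(\epsilon_n)$ and, with probability tending to one,
\begin{equation}\label{eq:interp}
\|g\|\le\nu(g(X))+\rho(g)\qquad\text{for all }g\in\bbF.
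\end{equation}
\end{assumption}

\begin{assumption}
$\rho(f-f_0)=O_P(\epsilon_n)$ and $\rho(\hat f_n-f_0)=O_P(\epsilon_n)$.
\end{assumption}

Condition (A1) does not involve the prior. It is an interpolation inequality of the kind used to analyze frequentist estimators \citep{nemirovski}: $w_n$ is a stochastic error and $\rho$ measures roughness. By the inequalities of Markov and Jensen, Condition (A2) holds whenever
\begin{equation}\label{eq:suff}
\int\rho(f-f_0)\,\Pi_n(df\mid\data)=O_P(\epsilon_n).
\end{equation}
In particular, it holds for every prior concentrated on a set where $\rho(\cdot-f_0)\lesssim\epsilon_n$.

\begin{thm}\label{thm:main}
Under Conditions (A1) and (A2), $\epsilon_n$ is a convergence rate of $\hat f_n$ if and only if it is a contraction rate of $\Pi_n(\cdot\mid\data)$ at $f_0$.
\end{thm}

\begin{rem}
For priors with unbounded support, \eqref{eq:suff} can be checked by the usual remaining mass argument \citep{ggv,gn}. It holds if, for some $\delta_n$ with $n\delta_n^2\to\infty$,
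\[
\int\big(\rho(g-f_0)-C\epsilon_n\big)_+\Pi(dg)\le\epsilon_n\,e^{-n\delta_n^2/\sigma^2}\,\Pi(g:\|g-f_0\|_n\le\delta_n).
\]
Indeed, write the posterior integral of $(\rho(g-f_0)-C\epsilon_n)_+$ as a quotient of integrated likelihood ratios. Given $X$, the numerator has expectation equal to the left side. By Jensen's inequality, the denominator exceeds the right side divided by $\epsilon_n$, with probability tending to one.
\end{rem}

For $\mF\subset\bbF$, we say that the equivalence is \emph{universal on $\mF$ at rate $\epsilon_n$} if \eqref{eq:contraction} and \eqref{eq:convergence} are equivalent for every sequence of priors concentrated on $\mF$ and every sequence of true functions in $\mF$.

\subsection{Application to rates attained by linear estimators}
Let $T$ be a bounded linear map from $\bbF$ to a normed space $\mathbb B$, for instance a differential operator, and let $\|g\|=\|Tg\|_{\mathbb B}$.

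\begin{cor}\label{cor:linear}
Suppose that there are linear maps $S:\bbR^n\to\mathbb B$, possibly depending on $X$, such that
\[
\sup_{g\in\mF}\EE\big[\|S(g(X)+\varepsilon)-Tg\|_{\mathbb B}\mid X\big]=O_P(\epsilon_n).
\]
Then the equivalence is universal on $\mF$ at rate $\epsilon_n$.
\end{cor}

The linear estimator serves only to verify the conditions. The posterior mean may be highly nonlinear.

\subsection{Application to convex classes}
The equivalence also holds at rates that need not be attainable by linear estimators. Let the design be deterministic, let the loss be $\|\cdot\|_n$, and let $\mF$ be convex with $\mF=-\mF$. Write $\mathcal M(\epsilon)$ for the largest size of a subset of $\{g\in\mF:\|g\|_n\le\epsilon\}$ whose pairwise distances exceed $\epsilon/2$, and put
\[
r_n=\sup\{\epsilon>0:\ \log\mathcal M(\epsilon)\ge n\epsilon^2/\sigma^2\}.
\]
This is the local entropy rate of Le Cam and \citet{birge}. For bounded convex classes it is the minimax rate up to constants \citep{neykov}, a fact that our proofs do not use.

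\begin{thm}\label{thm:convex}
Suppose that $nr_n^2\to\infty$. The equivalence is universal on $\mF$ at rate $\epsilon_n$ if and only if $r_n=O(\epsilon_n)$.
\end{thm}

\section{Equivalence theory for differential operators and the plug-in property}\label{sec:deriv}

In this section the $X_i$ are i.i.d.\ on $[0,1]^d$, with a density bounded above and away from zero. We take $\bbF=C^k([0,1]^d)$ and $\|g\|=\|\nabla^kg\|_p$, where $k\ge0$ and $1\le p\le\infty$.

Fix an integer $\ell\ge k$, and let $\mathcal P$ be the polynomials of degree at most $\ell$. For $h$ with $1/h\in\mathbb N$, partition $[0,1]^d$ into cubes $Q$ of side $h$. The roughness of $g$ below scale $h$ is the seminorm
\[
\omega_h(g)=\max_Q\ \inf_{P\in\mathcal P}\Big\{h^{-k}\|g-P\|_{L_\infty(Q)}+\|\nabla^k(g-P)\|_{L_\infty(Q)}\Big\}.
\]
Our first result places no restriction on the prior or on $f_0\in\bbF$.

\begin{thm}\label{thm:three}
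Let $h=h_n$ satisfy $nh^d/\log n\to\infty$, and let $\epsilon_n\gtrsim h^{-k}\sqrt{\lambda_{n,p}/(nh^d)}$. Consider the statements
\begin{enumerate}
\item[(a)] $\|\nabla^k\hat f_n-\nabla^kf_0\|_p=O_P(\epsilon_n)$;
\item[(b)] the posterior of $\nabla^kf$ contracts at $\nabla^kf_0$ at rate $\epsilon_n$ in $L_p$;
\item[(c)] $\omega_h(f-\hat f_n)=O_P(\epsilon_n)$.
\end{enumerate}
If $p=\infty$, any two of them imply the third. If $p<\infty$, then (a) and (b) are equivalent whenever (c) holds and $\omega_h(\hat f_n-f_0)=O_P(\epsilon_n)$.
\end{thm}

\begin{rem}
Statement (c) is automatic for every prior on splines of degree at most $\ell$ on the partition, whatever the joint law of the coefficients. For a centered Gaussian prior it holds if $\int\omega_h\,d\Pi\lesssim\epsilon_n$. This follows from Anderson's inequality, since the posterior covariance is dominated by the prior covariance, and needs no condition on eigenfunctions.

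Statement (c) cannot be omitted. Add to any prior an independent spike of height one, width $n^{-2}$ and random sign. With probability tending to one no design point meets the spike. The posterior mean is then unchanged, but the posterior is inconsistent in $L_\infty$.
\end{rem}

For $\alpha>0$ let $\ell=\lceil\alpha\rceil-1$. The H\"older ball $\mH^\alpha(L)$ consists of the functions whose partial derivatives up to order $\ell$ are bounded by $L$, and whose partial derivatives of order $\ell$ are $(\alpha-\ell)$-H\"older with constant $L$. For $k<\alpha$, the minimax rate for $\nabla^kf$ in $L_p$ is \citep{stone}
\[
r_{n,k}=(\lambda_{n,p}/n)^{(\alpha-k)/(2\alpha+d)}.
\]

\begin{thm}\label{thm:holder}
Let $0\le k<\alpha$ and $1\le p\le\infty$. For the loss $\|\nabla^k\cdot\|_p$, the equivalence is universal on $\mH^\alpha(L)$ at rate $\epsilon_n$ if and only if $r_{n,k}=O(\epsilon_n)$.
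\end{thm}

Extending a notion of \citet{br}, \citet{ll20} say that a posterior has the nonparametric plug-in property if differentiating it gives optimal contraction rates for derivatives. On a H\"older ball, a single property of the posterior mean guarantees this.

\begin{cor}\label{cor:plugin}
Let $\Pi$ be any prior on $\mH^\alpha(L)$ and let $f_0\in\mH^\alpha(L)$. If $\|\hat f_n-f_0\|_p=O_P(r_{n,0})$, then for every $k<\alpha$ the posterior of $\nabla^kf$ contracts at the minimax rate $r_{n,k}$ in $L_p$.
\end{cor}

\section{Unknown error variance}\label{sec:var}

Let the true standard deviation $\sigma_0>0$ be fixed and unknown. Following \citet{vvz}, we restrict the prior on $\sigma$ to a fixed interval $[a,b]\subset(0,\infty)$. The joint prior on $(f,\sigma)$ is otherwise arbitrary, and $f$ and $\sigma$ may be dependent. Now $\Pi_n(\cdot\mid\data)$ is the marginal posterior of $f$, and $\hat f_n$ is its mean.

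\begin{thm}\label{thm:var}
Theorem~\ref{thm:main} remains true in this setting. Consequently, so do Corollaries~\ref{cor:linear} and~\ref{cor:plugin}, Theorem~\ref{thm:three}, and the ``if'' parts of Theorems~\ref{thm:convex} and~\ref{thm:holder}.
\end{thm}

The posterior of $\sigma$ is not required to be consistent.

\section{Non-asymptotic analysis based on integration by parts}\label{sec:nonasym}

In this section $n$ and the design are fixed, $\sigma$ is known, and the prior and $f_0$ are arbitrary. We write
\[
U=f(X)-f_0(X),\qquad \hat U=\hat f_n(X)-f_0(X)=\EE[U\mid\varepsilon].
\]

\subsection{An identity for posterior draws}

\begin{thm}\label{thm:identity}
We have $\EE[\hat U+\varepsilon\mid U]=U$. Hence, for every convex $\phi:\bbR^n\to[0,\infty)$,
\[
\EE\phi(\hat U)\le\EE\phi(U)\le\EE\phi(\hat U+\varepsilon).
\]
\end{thm}

The left inequality is Jensen's. The right one says that a posterior draw can be no worse than the posterior mean with the noise added back.

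\subsection{Comparison of tail probabilities}

\begin{thm}\label{thm:tails}
Let $\Psi$ be a seminorm on $\bbR^n$, and let $\Gamma(v)=\EE(\Psi(\varepsilon)-v)_+$. The gap $D=\EE[\Psi(U)\mid\varepsilon]-\Psi(\hat U)$ satisfies
\begin{equation}\label{eq:gap}
D\ge0,\qquad \EE D\le\EE\Psi(\varepsilon).
\end{equation}
Moreover, for all $r,v\ge0$ and $s>0$,
\begin{align}
\PP(\Psi(U)>r+v+s)&\le(1+v/s)\,\PP(\Psi(\hat U)>r)+\Gamma(v)/s,\label{eq:tail1}\\
\PP(\Psi(\hat U)>r+s)&\le(1+v/s)\,\PP(\Psi(U)>r)+\Gamma(v)/s.\label{eq:tail2}
\end{align}
\end{thm}

The constants do not depend on the dimension. The next result carries the comparison over to the loss on $\bbF$.

\begin{cor}\label{cor:tails}
Suppose that \eqref{eq:interp} holds, and put
\[
\delta(b)=\PP\big(\max\{\rho(f-f_0),\rho(\hat f_n-f_0)\}>b\big),\qquad \gamma(v)=v^{-1}\EE(\nu(\varepsilon)-v)_+ .
\]
Let $A$ and $B$ be the two errors $\|f-f_0\|$ and $\|\hat f_n-f_0\|$, in either order. For all $r,b\ge0$ and $v>0$,
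\[
\PP(A>r+2b+2v)\le2\,\PP(B>r)+3\,\delta(b)+\gamma(v).
\]
Here $\gamma(v)\le w_n/v$. If $\kappa=\max_{|z|\le1}\nu(z)>0$, then also $\gamma(w_n+\sigma\kappa x)\le2e^{-x^2/2}$ for $x\ge0$.
\end{cor}

Thus bounds that hold with polynomially or exponentially small failure probability also pass from one error to the other.

\section{Extension to density estimation}\label{sec:density}

Let $X_1,\dots,X_{n+1}$ be i.i.d.\ from $P_0$, with density $q_0$ relative to a $\sigma$-finite measure. Let $\Pi$ be any prior on a jointly measurable family of strictly positive densities $q$, with laws $P_q$. We write $\Pi_n$ for the posterior given $n$ observations, $\hat q_n=\int q\,\Pi_n(dq)$ for its mean (the predictive density), and $\bar P_{n+1}$ for the empirical measure. For a countable, uniformly bounded class $\mG$ of measurable functions, put $\|\mu\|_\mG=\sup_{g\in\mG}|\int g\,d\mu|$.

\begin{thm}\label{thm:iid}
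We have
\[
\EE\int\|P_q-P_0\|_\mG\,\Pi_n(dq)\le\EE\|\bar P_{n+1}-P_0\|_\mG+\EE R_n
\]
in each of the following cases.
\begin{enumerate}
\item[(i)] The functions in $\mG$ take values in $[0,1]$, and $R_n=\|\hat q_n-q_0\|_1$.
\item[(ii)] The ratio of any two densities in the family is at most $\Lambda$, and $R_n=\Lambda\sup_{g\in\mG}\int|g-P_0g|\,|\hat q_n-q_0|$.
\end{enumerate}
\end{thm}

By (i), for every prior, $L_1$ consistency of the predictive density implies posterior consistency uniformly over every such Glivenko--Cantelli class. Earlier results on predictive densities start from a prior mass condition \citep{barron,mh}, which is not assumed here. Part (ii) gives strong norms.

\begin{cor}\label{cor:density}
Let $\Pi$ be any prior on the densities in $\mH^\alpha(L)$ that are bounded below by $c_0>0$, and let $q_0\in\mH^\alpha(L)$. For $1\le p\le\infty$ there is a constant $C=C(\alpha,L,c_0,d,p)$ such that, for $n\ge2$,
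\[
\EE\|\hat q_n-q_0\|_p\le\EE\int\|q-q_0\|_p\,\Pi_n(dq)\le C\big(\EE\|\hat q_n-q_0\|_p+r_{n,0}\big).
\]
\end{cor}

\begin{rem}
These two results compare risks. We have not proved an analog of the tail inequalities \eqref{eq:tail1} and \eqref{eq:tail2} for density estimation.
\end{rem}

\section{Proofs}\label{sec:proofs}

The arguments in Section~\ref{sec:pf2} use only Lemmas~\ref{lem:stein} and~\ref{lem:transfer}. Those in Section~\ref{sec:pf1} build on them.

\subsection{Proofs of theorems in Section~\ref{sec:main} to Section~\ref{sec:var}}\label{sec:pf1}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K>1$. For each design for which \eqref{eq:interp} holds and $w_n\le K\epsilon_n$, apply Corollary~\ref{cor:tails} with $r=b=K\epsilon_n$ and $v=K^2\epsilon_n$. Integrating over the design gives
\begin{align*}
\PP\big(A>(3K+2K^2)\epsilon_n\big)\le{}&2\,\PP(B>K\epsilon_n)+3\,\PP\big(\max\{\rho(f-f_0),\rho(\hat f_n-f_0)\}>K\epsilon_n\big)\\
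&+K^{-1}+\PP(w_n>K\epsilon_n)+o(1).
\end{align*}
Let $n\to\infty$ and then $K\to\infty$. We find that $B=O_P(\epsilon_n)$ implies $A=O_P(\epsilon_n)$, for either order of the two errors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Take $\nu(z)=\|Sz\|_{\mathbb B}$ and $\rho(g)=\|Tg-Sg(X)\|_{\mathbb B}$, so that \eqref{eq:interp} is the triangle inequality. Let $R$ be the supremum in the statement. Jensen's inequality gives $\rho\le R$ on $\mF$. Since $2\|S\varepsilon\|_{\mathbb B}\le\|y+S\varepsilon\|_{\mathbb B}+\|y-S\varepsilon\|_{\mathbb B}$ for every $y$, the symmetry of $\varepsilon$ gives $w_n\le R$. So (A1) and \eqref{eq:suff} hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
\emph{Sufficiency.} Put $\epsilon=2r_n$. Let $g_1,\dots,g_m$ attain $\mathcal M(\epsilon)$. Then $\log m\le n\epsilon^2/\sigma^2$, and every $g\in\mF$ with $\|g\|_n\le\epsilon$ is within $\epsilon/2$ of some $g_j$. Define
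\[
\nu(z)=\frac{2}{n\epsilon}\max_j|\ip{z}{g_j(X)}|,\qquad \rho(g)=\epsilon\inf\{t>0:g(X)\in t\mF(X)\},
\]
where $\mF(X)=\{g(X):g\in\mF\}$. The Gaussian maximal inequality gives $w_n\le2\sigma\sqrt{2\log(2m)/n}\lesssim\epsilon$.

Suppose $\|g\|_n>\rho(g)$, and let $g'=\epsilon g/\|g\|_n$. Then $g'(X)\in\mF(X)$, so $\|g'-g_j\|_n\le\epsilon/2$ for some $j$. Hence $\ip{g'(X)}{g_j(X)}\ge n\epsilon^2/2$, so $\nu(g'(X))\ge\epsilon$, that is, $\nu(g(X))\ge\|g\|_n$. This proves \eqref{eq:interp}. Finally $\rho(g-f_0)\le2\epsilon$ for $g,f_0\in\mF$, so Theorem~\ref{thm:main} applies.

\emph{Necessity.} Suppose $\epsilon_n/r_n\to0$ along a subsequence. Take $f_0=0$, and use the point mass at $0$ as the prior off the subsequence. Rescale so that $\sigma=1$, and put $e=\sqrt n\epsilon_n$. By the definition of $r_n$ there are $R\asymp\sqrt n\,r_n$ and a finite set $E\subset\mF(X)$ with
\[
|x|\le R,\qquad |x-x'|>R/2\quad(x\ne x'\in E),\qquad \log\#E\ge R^2.
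\]
Thus $R\to\infty$ and $e/R\to0$.

Let $x_*$ maximize $F(y)=\sum_{x\in E}\exp(-|x-y|^2/2)$, and put $\mu(x)=\exp(-|x-x_*|^2/2)/F(x_*)$. The gradient of $F$ vanishes at $x_*$, so $x_*$ is the mean of $\mu$. Hence $x_*\in\mF(X)$ and $|x_*|\le R$. As for the discrete Gaussian on a lattice \citep{banaszczyk}, maximality gives
\[
\sum_x\mu(x)\exp\ip{x-x_*}{y}=\exp(|y|^2/2)\frac{F(x_*+y)}{F(x_*)}\le\exp(|y|^2/2).
\]
For large $n$ we have $F(x_*)\ge F(0)\ge\exp(R^2/2)\ge2$, so each atom of $\mu$ has mass at most $1/2$. At most one point of $E$ lies within $R/4$ of $x_*$. Condition $\mu$ to avoid it, and call the result $\mu'$; then $\mu'\le2\mu$.

Put $\eta=\min\{\sqrt{e/R},\,e\}$, which tends to zero. Let $\pi$ be the law of $\pm\eta(x-x_*)$, with $x\sim\mu'$ and an independent fair sign. For $\eta\le1/2$, the measure $\pi$ is carried by $\{u\in\mF(X):\eta R/4\le|u|\le2\eta R\}$. Its log-Laplace transform $\Phi$ satisfies
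\[
0\le\Phi(y)\le\log2+\eta^2|y|^2/2.
\]
Choose a finitely supported prior on $\mF$ whose image under $g\mapsto g(X)$ is proportional to $\exp(|u|^2/2)\pi(du)$. The posterior of $U$ is then proportional to $\exp(\ip{u}{\varepsilon})\pi(du)$, and $\hat U=\nabla\Phi(\varepsilon)$. Convexity gives $\Phi(y)\ge\ip{\hat U}{y-\varepsilon}$. Taking $y=\hat U/\eta^2$, we get
\[
|\hat U|^2\le2\eta^2\big(\log2+\ip{\hat U}{\varepsilon}\big).
\]
By Theorem~\ref{thm:identity},
\[
\EE\ip{\hat U}{\varepsilon}=\EE\ip{U}{\varepsilon}=\EE\ip{U}{U-\hat U}=\EE|U|^2-\EE|\hat U|^2\le4\eta^2R^2.
\]
Therefore $\EE|\hat U|^2\le2\eta^2+8\eta^4R^2\le10e^2$, and \eqref{eq:convergence} holds. But every posterior draw has $|U|\ge\eta R/4$, and $\eta R/e=\min\{\sqrt{R/e},R\}\to\infty$. So \eqref{eq:contraction} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:local}, Condition (A1) holds with $\rho=C\omega_h$. For $p<\infty$, the hypotheses give (A2) by the triangle inequality, and Theorem~\ref{thm:main} applies.

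Let $p=\infty$. Taking for $P$ a Taylor polynomial of degree $k-1$, or $P=0$ if $k=0$, shows that $\omega_h(g)\le C\|\nabla^kg\|_\infty$. Hence (a) gives $\omega_h(\hat f_n-f_0)=O_P(\epsilon_n)$, and (b) gives $\omega_h(f-f_0)=O_P(\epsilon_n)$. So (a) and (b) imply (c). Either of them together with (c) gives (A2), and the other then follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Choose $h\asymp(\lambda_{n,p}/n)^{1/(2\alpha+d)}$. Then $nh^d/\log n\to\infty$ and
\[
h^{-k}\sqrt{\lambda_{n,p}/(nh^d)}\asymp h^{\alpha-k}\asymp r_{n,k}.
\]

\emph{Sufficiency.} Taylor's theorem gives $\omega_h\lesssim h^{\alpha-k}$ on $\mH^\alpha(2L)$. So Lemma~\ref{lem:local} gives (A1) and \eqref{eq:suff} for every prior on $\mH^\alpha(L)$.

\emph{Necessity.} Suppose $\eta:=(\epsilon_n/r_{n,k})^{1/2}\to0$ along a subsequence. Take $f_0=0$, and use the point mass at $0$ as the prior off the subsequence. Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$, and put $\psi_Q(x)=\eta h^\alpha\psi((x-x_Q)/h)$, where $x_Q$ is the lower corner of $Q$. For small $\eta$, all sums $\sum c_Q\psi_Q$ with $|c_Q|\le1$ belong to $\mH^\alpha(L)$. Moreover,
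\begin{equation}\label{eq:bumps}
\Big\|\nabla^k\sum_Qc_Q\psi_Q\Big\|_p\asymp\eta\,r_{n,k}\Big(h^d\sum_Q|c_Q|^p\Big)^{1/p},
\end{equation}
where the last factor is $\max_Q|c_Q|$ if $p=\infty$. Given $X$, the variables $W_Q=\sigma^{-2}\ip{\psi_Q(X)}{\varepsilon}$ are independent $N(0,s_Q^2)$, with $s_Q^2=\sigma^{-2}|\psi_Q(X)|^2$. By \eqref{eq:gram} below with $P=1$, we have $\max_Qs_Q^2\le C\eta^2\lambda_{n,p}$ with probability tending to one. We work on this event.

If $p<\infty$, let the $c_Q$ be independent fair signs. Their posterior means are $\hat c_Q=\tanh W_Q$, so $\EE[|\hat c_Q|^p\mid X]\le C\eta^p$.

If $p=\infty$, let the prior be uniform on the $2h^{-d}$ functions $\pm\psi_Q$. Then
\[
\hat c_Q=\frac{\exp(-s_Q^2/2)\sinh W_Q}{\sum_{Q'}\exp(-s_{Q'}^2/2)\cosh W_{Q'}}.
\]
The denominator is at least $h^{-d}n^{-C\eta^2}$. With probability tending to one, $\max_Q|W_Q|\le C\eta\log n$. Since $|\sinh w|\le|w|\exp|w|$ and $h^d\le n^{-c}$, this gives $\max_Q|\hat c_Q|\le C\eta\,n^{C\eta-c}\log n\le\eta$ for large $n$.

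In both cases \eqref{eq:bumps} shows that the posterior mean has error $O_P(\eta^2r_{n,k})=O_P(\epsilon_n)$. Every posterior draw has error of order $\eta\,r_{n,k}=\epsilon_n/\eta$, so the posterior does not contract at rate $\epsilon_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plugin}]
Theorem~\ref{thm:holder} with $k=0$ gives $\|f-f_0\|_p=O_P(r_{n,0})$. Take $h$ as in its proof, and let $g\in\mH^\alpha(2L)$. On each cube, replace $g$ by a Taylor polynomial $P$ of degree $\ell$, and use $\|\nabla^kP\|_{L_p(Q)}\le Ch^{-k}\|P\|_{L_p(Q)}$. This yields
\[
\|\nabla^kg\|_p\le Ch^{-k}(\|g\|_p+h^\alpha).
\]
Now take $g=f-f_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Rescale so that $\sigma_0=1$, and condition on a design for which \eqref{eq:interp} holds. Put $\tau=\sigma^{-2}\in[\tau_-,\tau_+]$, and let $V=\tau U$, $\hat V$, $\hat\tau$ be as in Lemma~\ref{lem:stein}. That lemma gives $\EE[\hat V+\xi\mid V]=V$, with $\xi=(1+\tau-\hat\tau)\varepsilon$. Let $\Psi$ be the seminorm of Lemma~\ref{lem:transfer}, so that $\EE\Psi(\xi)\le Kw_n$ with $K=1+\tau_+$.

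The proof of Theorem~\ref{thm:tails} applies to $(V,\hat V,\xi)$ in place of $(U,\hat U,\varepsilon)$. With $D=\EE[\Psi(V)\mid\varepsilon]-\Psi(\hat V)$, it gives
\begin{equation}\label{eq:V}
D\ge0,\qquad\EE D\le Kw_n,\qquad\PP(\Psi(\hat V)>r+s)\le\PP(\Psi(V)>r)+Kw_n/s.
\end{equation}
Since $\hat V=\tau_-\hat U+\EE[(\tau-\tau_-)U\mid\varepsilon]$, we have
\[
\Psi(\hat V)\le\tau_-\Psi(\hat U)+\EE[(\tau-\tau_-)\Psi(U)\mid\varepsilon].
\]
Subtract this from $\EE[\tau\Psi(U)\mid\varepsilon]$ to get the first inequality below. The second follows from $\Psi(\hat U)\le\EE[\Psi(U)\mid\varepsilon]\le\EE[\Psi(V)\mid\varepsilon]/\tau_-$:
\begin{equation}\label{eq:UV}
\EE[\Psi(U)\mid\varepsilon]\le\Psi(\hat U)+D/\tau_-,\qquad \Psi(\hat U)\le(\Psi(\hat V)+D)/\tau_-.
\end{equation}
By (A1) and \eqref{eq:V}, $D=O_P(\epsilon_n)$. If $\Psi(\hat U)=O_P(\epsilon_n)$, the first part of \eqref{eq:UV} and Markov's inequality give $\Psi(U)=O_P(\epsilon_n)$. Conversely, if $\Psi(U)=O_P(\epsilon_n)$, then the same holds for $\Psi(V)\le\tau_+\Psi(U)$. By \eqref{eq:V} it holds for $\Psi(\hat V)$, and by \eqref{eq:UV} for $\Psi(\hat U)$.

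Finally, by Lemma~\ref{lem:transfer} and (A2), $\Psi(U)$ and $\Psi(\hat U)$ differ from $\|f-f_0\|$ and $\|\hat f_n-f_0\|$ by $O_P(\epsilon_n)$. The other results listed in the theorem were deduced from Theorem~\ref{thm:main} without using the form of the posterior.
\end{proof}

\subsection{Proofs in Section~\ref{sec:nonasym} and Section~\ref{sec:density}}\label{sec:pf2}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Rescale so that $\sigma=1$. Given $\varepsilon=z$, the law of $U$ is proportional to $e^{-|z-u|^2/2}\Pi'(du)$, where $\Pi'$ is the image of the prior under $g\mapsto g(X)-f_0(X)$. Lemma~\ref{lem:stein} with $\tau\equiv1$ gives
\begin{equation}\label{eq:weak}
\EE\ip{t(U)}{U-\hat U}=\EE\ip{t(U)}{\varepsilon}
\end{equation}
for every bounded Borel $t:\bbR^n\to\bbR^n$. This is the asserted identity. The two inequalities follow from the conditional Jensen inequality, given $\varepsilon$ and given $U$ respectively.
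\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Jensen's inequality gives $D\ge0$. By Theorem~\ref{thm:identity}, $\EE\Psi(U)\le\EE\Psi(\hat U)+\EE\Psi(\varepsilon)$. This proves \eqref{eq:gap}.

Let $t(u)$ be the subgradient of $\Psi$ at $u$ of least Euclidean length. It is bounded and Borel, with $\ip{t(u)}{u}=\Psi(u)$ and $\ip{t(u)}{z}\le\Psi(z)$ for all $z$. For $a\ge0$, put
\[
t_a(u)=t(u)\one\{\Psi(u)>a\},\qquad G_a=\ip{t_a(U)-t_a(\hat U)}{U-\hat U}.
\]
There are three cases.
\begin{itemize}
\item If $\Psi(U)>a\ge\Psi(\hat U)$, then $G_a=\ip{t(U)}{U-\hat U}\ge\Psi(U)-\Psi(\hat U)$.
\item If $\Psi(\hat U)>a\ge\Psi(U)$, then $G_a=\ip{t(\hat U)}{\hat U-U}\ge\Psi(\hat U)-\Psi(U)$.
\item If both exceed $a$, adding these two subgradient inequalities gives $G_a\ge0$. If neither does, $G_a=0$.
\end{itemize}
In particular $G_a\ge0$ everywhere. Since $\hat U=\EE[U\mid\varepsilon]$, we have $\EE\ip{t_a(\hat U)}{U-\hat U}=0$. So \eqref{eq:weak} gives
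\begin{equation}\label{eq:G}
\EE G_a=\EE\ip{t_a(U)}{\varepsilon}\le\EE[\Psi(\varepsilon)\one\{\Psi(U)>a\}]\le v\,\PP(\Psi(U)>a)+\Gamma(v).
\end{equation}

Take $a=r+v+s$. Then $G_a\ge v+s$ on the event $\{\Psi(U)>a,\ \Psi(\hat U)\le r\}$. Hence
\[
(v+s)\big\{\PP(\Psi(U)>a)-\PP(\Psi(\hat U)>r)\big\}\le v\,\PP(\Psi(U)>a)+\Gamma(v),
\]
which rearranges to \eqref{eq:tail1}. Next take $a=r$. Then $G_a\ge s$ on the event $\{\Psi(\hat U)>r+s,\ \Psi(U)\le r\}$. Hence
\[
s\big\{\PP(\Psi(\hat U)>r+s)-\PP(\Psi(U)>r)\big\}\le v\,\PP(\Psi(U)>r)+\Gamma(v),
\]
which is \eqref{eq:tail2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tails}]
Let $\Psi$ be the seminorm of Lemma~\ref{lem:transfer}. Let $A',B'$ be $\Psi(U)$ and $\Psi(\hat U)$, in the order corresponding to $A,B$. Outside an event of probability $\delta(b)$, we have $|A-A'|\le b$ and $|B-B'|\le b$. Since $\Psi\le\nu$, Theorem~\ref{thm:tails} with $s=v$ gives
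\[
\PP(A'>r+b+2v)\le2\,\PP(B'>r+b)+\gamma(v),
\]
and the stated inequality follows. The bound $\gamma(v)\le w_n/v$ is immediate.

For the last bound, Gaussian concentration gives $\PP(\nu(\varepsilon)>w_n+\sigma\kappa y)\le e^{-y^2/2}$. Integrating over $y\ge x$,
\[
\EE(\nu(\varepsilon)-w_n-\sigma\kappa x)_+\le\sigma\kappa\sqrt{\pi/2}\,e^{-x^2/2}.
\]
Since $\nu$ dominates the absolute value of a linear form of Euclidean norm $\kappa$, we also have $w_n\ge\sigma\kappa\sqrt{2/\pi}$. Dividing gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Fix $\eta>0$. As $\mG$ is countable, we can choose measurably a function $\phi_q$ of the form $\pm(g-P_0g)$, $g\in\mG$, with $P_q\phi_q\ge\|P_q-P_0\|_\mG-\eta$. Given $X_1,\dots,X_n$, define
\[
H(x)=\int\phi_q(x)\,\frac{q(x)}{\hat q_n(x)}\,\Pi_n(dq).
\]
By Fubini's theorem,
\[
\int H\hat q_n=\int P_q\phi_q\,\Pi_n(dq)\ge\int\|P_q-P_0\|_\mG\,\Pi_n(dq)-\eta.
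\]
By Bayes' formula, $H(X_{n+1})=\int\phi_q(X_{n+1})\,\Pi_{n+1}(dq)$. The posterior $\Pi_{n+1}$ is symmetric in the observations, and $P_0\phi_q=0$. Therefore
\[
\EE\int Hq_0=\EE H(X_{n+1})=\EE\int\bar P_{n+1}\phi_q\,\Pi_{n+1}(dq)\le\EE\|\bar P_{n+1}-P_0\|_\mG.
\]
It remains to check that $\int H(\hat q_n-q_0)\le R_n$. In case (i), $|H|\le1$. In case (ii), $|H(x)|\le\Lambda\int|\phi_q(x)|\,\Pi_n(dq)$. Each of these gives the bound, and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
The first inequality is Jensen's. Take $h\asymp(\lambda_{n,p}/n)^{1/(2\alpha+d)}$, and let $e_{Q,j}$ be as in the proof of Lemma~\ref{lem:local}. The kernel
\[
K(x,y)=h^{-d}\sum_{Q,j}e_{Q,j}(x)e_{Q,j}(y)
\]
defines the orthogonal projection onto piecewise polynomials. It is bounded on every $L_s$, $1\le s\le\infty$, uniformly in $h$, and $\|q-Kq\|_\infty\lesssim h^\alpha$ on $\mH^\alpha(L)$.

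Let $p'$ be conjugate to $p$, and let $\mG$ be a countable dense subset of the bounded finite-dimensional set $\{Kg:\|g\|_{p'}\le1\}$. Then $\|\mu\|_\mG=\|K\mu\|_p$, and $\|g-P_0g\|_{p'}\le C$ on $\mG$. Theorem~\ref{thm:iid}(ii) with $\Lambda=L/c_0$, together with H\"older's inequality, gives
\[
\EE\int\|q-q_0\|_p\,\Pi_n(dq)\le Ch^\alpha+\EE\|K(\bar P_{n+1}-P_0)\|_p+C\,\EE\|\hat q_n-q_0\|_p.
\]
On a cube $Q$ we have $|K(\bar P_{n+1}-P_0)|\le Ch^{-d}\max_j|(\bar P_{n+1}-P_0)e_{Q,j}|$. By Bernstein's inequality, each $|(\bar P_{n+1}-P_0)e_{Q,j}|$ exceeds $C(\sqrt{h^dx/n}+x/n)$ with probability at most $2e^{-x}$. Taking $p$th moments, or a union bound if $p=\infty$, bounds the middle term by $C\sqrt{\lambda_{n,p}/(nh^d)}\asymp h^\alpha\asymp r_{n,0}$.
\end{proof}

\subsection{Auxiliary results and proofs}

\begin{lem}\label{lem:stein}
Let $\Pi'$ be a probability measure on $\bbR^n\times[\tau_-,\tau_+]$, where $0<\tau_-\le\tau_+<\infty$. Let $\varepsilon\sim N(0,I_n)$. Given $\varepsilon=z$, let $(U,\tau)$ have law proportional to $\tau^{n/2}e^{-\tau|z-u|^2/2}\,\Pi'(du,d\tau)$. Put $V=\tau U$, $\hat V=\EE[V\mid\varepsilon]$ and $\hat\tau=\EE[\tau\mid\varepsilon]$. Then $\EE|U|^2<\infty$, and for every bounded Borel $t:\bbR^n\to\bbR^n$,
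\[
\EE\ip{t(V)}{V-\hat V}=\EE\big[(1+\tau-\hat\tau)\ip{t(V)}{\varepsilon}\big].
\]
\end{lem}

\begin{proof}
Let $L(z)$ be the normalizing constant, and choose $R$ with $\Pi'(|u|\le R)\ge1/2$. Then
\[
\EE\big[e^{\tau|z-U|^2/2}\mid\varepsilon=z\big]\le\frac{\tau_+^{n/2}}{L(z)},\qquad L(z)\ge\tfrac12\tau_-^{n/2}e^{-\tau_+(|z|+R)^2/2}.
\]
By Jensen's inequality, $\EE[|U|^2\mid\varepsilon=z]\le C(1+|z|^2)$, with a constant that may depend on $n$ and $\Pi'$. This constant is used only for integrability.

Put $F(z)=\EE[t(V)\mid\varepsilon=z]$. The gradient in $z$ of $e^{-\tau|z-u|^2/2}$ is bounded uniformly in $(z,u,\tau)$, so we may differentiate under the integral. We obtain
\[
\partial_iF_i(z)=\EE\big[t_i(V)\{V_i-\hat V_i-(\tau-\hat\tau)z_i\}\mid\varepsilon=z\big].
\]
Thus $F$ is bounded and these derivatives grow at most linearly. Gaussian integration by parts gives $\sum_i\EE\,\partial_iF_i(\varepsilon)=\EE\ip{F(\varepsilon)}{\varepsilon}=\EE\ip{t(V)}{\varepsilon}$, which is the claim.
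\end{proof}

\begin{lem}\label{lem:transfer}
If \eqref{eq:interp} holds, there is a seminorm $\Psi\le\nu$ on $\bbR^n$ such that $\big|\Psi(g(X))-\|g\|\big|\le\rho(g)$ for all $g\in\bbF$.
\end{lem}

\begin{proof}
Define
\[
\Psi(z)=\inf_{g'\in\bbF}\big\{\|g'\|+\rho(g')+\nu(z-g'(X))\big\}.
\]
This function is subadditive and absolutely homogeneous. Taking $g'=0$ gives $\Psi\le\nu$, and taking $g'=g$ gives $\Psi(g(X))\le\|g\|+\rho(g)$. For any $g'$, applying \eqref{eq:interp} to $g-g'$ yields
\[
\|g\|\le\|g'\|+\nu(g(X)-g'(X))+\rho(g')+\rho(g).
\]
The infimum over $g'$ gives $\|g\|\le\Psi(g(X))+\rho(g)$.
\end{proof}

\begin{lem}\label{lem:local}
In the setting of Section~\ref{sec:deriv}, suppose that $nh^d/\log n\to\infty$. With probability tending to one, \eqref{eq:interp} holds with $\rho=C\omega_h$ and a seminorm $\nu$ for which $w_n\le Ch^{-k}\sqrt{\lambda_{n,p}/(nh^d)}$.
\end{lem}

\begin{proof}
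Let $(e_j)$ be an orthonormal basis of $\mathcal P$ in $L_2([0,1]^d)$, and put $e_{Q,j}(x)=e_j((x-x_Q)/h)\one_Q(x)$, where $x_Q$ is the lower corner of $Q$. Consider the matrix with entries $(nh^d)^{-1}\sum_ie_{Q,j}(X_i)e_{Q,j'}(X_i)$. Its expectation lies between $cI$ and $CI$. By Bernstein's inequality, each entry is within a fixed $\eta>0$ of its mean except with probability $2e^{-c\eta^2nh^d}$. We take a union bound and use the equivalence of norms on $\mathcal P$. With probability tending to one,
\begin{equation}\label{eq:gram}
\sum_{i:X_i\in Q}P(X_i)^2\asymp nh^d\,\|P\|_{L_\infty(Q)}^2\qquad\text{for all }Q\text{ and all }P\in\mathcal P.
\end{equation}

Work on this event. Let $Sz$ be the least squares fit to $z$ by a polynomial in $\mathcal P$ on each cube, and put $\nu(z)=\|\nabla^kSz\|_p$, with derivatives taken inside the cubes. By \eqref{eq:gram} and scaling,
\[
\|\nabla^kSz\|_{L_\infty(Q)}\le Ch^{-k}(nh^d)^{-1/2}|\pi_Qz|\le Ch^{-k}\max_{i:X_i\in Q}|z_i|,
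\]
where $\pi_Q$ is the orthogonal projection of $\bbR^n$ onto the span of the vectors $e_{Q,j}(X)$.

The fit reproduces polynomials. So on $Q$ we have $g-Sg(X)=(g-P)-S(g-P)(X)$ for every $P\in\mathcal P$. Hence $\|\nabla^k(g-Sg(X))\|_\infty\le C\omega_h(g)$, which gives \eqref{eq:interp}.

Finally, each of the $h^{-d}$ variables $|\pi_Q\varepsilon|^2/\sigma^2$ is chi-squared with $\dim\mathcal P$ degrees of freedom. Their moments, or their expected maximum if $p=\infty$, give the bound on $w_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Banaszczyk(1993)]{banaszczyk} Banaszczyk, W. (1993). New bounds in some transference theorems in the geometry of numbers. \emph{Math. Ann.}, 296:625--635.

\bibitem[Barron(1999)]{barron} Barron, A. R. (1999). Information-theoretic characterization of Bayes performance and the choice of priors in parametric and nonparametric problems. In \emph{Bayesian Statistics 6}, 27--52.

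\bibitem[Bickel and Ritov(2003)]{br} Bickel, P. J. and Ritov, Y. (2003). Nonparametric estimators which can be ``plugged-in''. \emph{Ann. Statist.}, 31:1033--1053.

\bibitem[Birg\'e(1983)]{birge} Birg\'e, L. (1983). Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete}, 65:181--237.

\bibitem[Castillo(2014)]{castillo} Castillo, I. (2014). On Bayesian supremum norm contraction rates. \emph{Ann. Statist.}, 42:2058--2091.

\bibitem[Dalalyan and Tsybakov(2008)]{dt} Dalalyan, A. and Tsybakov, A. B. (2008). Aggregation by exponential weighting, sharp PAC-Bayesian bounds and sparsity. \emph{Mach. Learn.}, 72:39--61.

\bibitem[Dolera et al.(2026)]{dfg} Dolera, E., Favaro, S. and Giordano, M. (2026). Posterior contraction rates in Sobolev norms and Bayesian derivative estimation for infinite-dimensional exponential families. arXiv:2608.11130.

\bibitem[Efron(2011)]{efron} Efron, B. (2011). Tweedie's formula and selection bias. \emph{J. Amer. Statist. Assoc.}, 106:1602--1614.

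\bibitem[Ghosal et al.(2000)]{ggv} Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.}, 28:500--531.

\bibitem[Ghosal and van der Vaart(2017)]{gv} Ghosal, S. and van der Vaart, A. W. (2017). \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press.

\bibitem[Gin\'e and Nickl(2011)]{gn} Gin\'e, E. and Nickl, R. (2011). Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. \emph{Ann. Statist.}, 39:2883--2911.

\bibitem[Giordano et al.(2022)]{grs} Giordano, M., Ray, K. and Schmidt-Hieber, J. (2022). On the inability of Gaussian process regression to optimally learn compositional functions. arXiv:2205.07764.

\bibitem[Hoffmann et al.(2015)]{hrs} Hoffmann, M., Rousseau, J. and Schmidt-Hieber, J. (2015). On adaptive posterior concentration rates. \emph{Ann. Statist.}, 43:2259--2295.

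\bibitem[Leung and Barron(2006)]{lb} Leung, G. and Barron, A. R. (2006). Information theory and mixing least-squares regressions. \emph{IEEE Trans. Inform. Theory}, 52:3396--3410.

\bibitem[Liu and Li(2020)]{ll20} Liu, Z. and Li, M. (2020). Equivalence of convergence rates of posterior distributions and Bayes estimators for functions and nonparametric functionals. arXiv:2011.13967.

\bibitem[Liu and Li(2022)]{ll22} Liu, Z. and Li, M. (2022). Optimal plug-in Gaussian processes for modeling derivatives. arXiv:2210.11626.

\bibitem[Martin and Hong(2012)]{mh} Martin, R. and Hong, L. (2012). On convergence rates of Bayesian predictive densities and posterior distributions. arXiv:1210.0103.

\bibitem[Nemirovski(2000)]{nemirovski} Nemirovski, A. (2000). Topics in non-parametric statistics. In \emph{Lecture Notes in Mathematics} 1738. Springer.

\bibitem[Neykov(2023)]{neykov} Neykov, M. (2023). On the minimax rate of the Gaussian sequence model under bounded convex constraints. \emph{IEEE Trans. Inform. Theory}, 69:1244--1260.

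\bibitem[Panchenko(2013)]{panchenko} Panchenko, D. (2013). \emph{The Sherrington--Kirkpatrick Model}. Springer.

\bibitem[Stein(1981)]{stein} Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.}, 9:1135--1151.

\bibitem[Stone(1982)]{stone} Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.}, 10:1040--1053.

\bibitem[van der Vaart and van Zanten(2009)]{vvz} van der Vaart, A. W. and van Zanten, J. H. (2009). Adaptive Bayesian estimation using a Gaussian random field with inverse Gamma bandwidth. \emph{Ann. Statist.}, 37:2655--2675.

\end{thebibliography}

\end{document}
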